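\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\DeclareMathOperator{\Dist}{Dist}

\title{A short proof of the period-doubling scaling laws for asymmetric unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Feigenbaum-Coullet-Tresser maps whose turning point has order $1$ on the left and order $\beta>1$ on the right. Kozlovski and van Strien proved that these maps obey super-exponential, non-universal scaling laws. We give a short proof of these laws and of the `big bounds' on which they were based. The main observation is that, in a suitable M\"obius coordinate, the return maps around the critical value are concave, because concavity passes from each period doubling to the next. This bounds the distortion of the first entry maps directly, without the smallest interval argument and without Koebe space.
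\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The metric study of an infinitely renormalizable unimodal map normally begins with Koebe space. One shows that the first entry map from the critical value to a renormalization interval extends diffeomorphically onto a definitely larger interval, and concludes that its distortion is bounded. Kozlovski and van Strien \cite{KvS} discovered that there is no such space for period-doubling maps of the form
$$f(x)-f(0)\sim\begin{cases}-K_-|x| &\mbox{ as } x\uparrow 0,\\ -K_+x^\beta &\mbox{ as } x\downarrow 0,\end{cases}\qquad \beta>1 .$$
They were nevertheless able to determine the sizes of the renormalization intervals $[a_k,b_k]$. These shrink alternately by a fixed factor and quadratically, so that $b_{2k}$ is of the order $\exp(-2^k\Theta)$ for some $\Theta>0$ which depends on the map.

The hard part of their proof is to find a substitute for the missing space. They continue the left branch of $f$ past the turning point, and show that the resulting \emph{semi-extensions} of the first entry maps have a large range. This takes seven steps, in which the possible positions of several auxiliary points are examined in turn, with the smallest interval argument and cross-ratio estimates as input \cite[\S\S7--8]{KvS}.

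The purpose of this paper is to replace all of this by one induction on the sign of a function.

\subsubsection*{Informal summary of the results in this paper.}

\begin{itemize}[leftmargin=*]
\item Let $\Psi_k$ be the inverse of the $k$-th first entry map and let $\Phi$ be the map $f$, both followed by a well chosen M\"obius transformation. We show that
$$\frac{\Phi''}{\Phi'}(a_k)\ \le\ \frac{\Psi_k''}{\Psi_k'}\ \le\ \frac{\Phi''}{\Phi'}(b_k)\qquad\mbox{on }[a_k,b_k].$$
Only the chain rule and the sign of the Schwarzian derivative are needed for this. It follows in a few lines that the first entry maps have bounded distortion, and are almost affine for large even $k$ (Theorem~\ref{thm:dist}).
\item From this we derive the scaling laws, with all their constants (Theorem~\ref{thm:scalings}). This is \cite[Theorem 4]{KvS}.
\item Semi-extensions play no role up to this point. The big bounds for them, \cite[Theorem 3]{KvS}, come last and are a consequence of the scaling laws (Theorem~\ref{thm:bounds}).
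\end{itemize}
No result of \cite{KvS} is used in the proofs. Two details in the statements given there need an amendment, see Remarks~\ref{rem:tau} and~\ref{rem:rate}. We do not revisit the applications made in \cite{KvS} to conjugacies, Hausdorff dimension and wandering intervals.

\subsubsection*{History of the problem.}

For a symmetric turning point, real bounds for period doubling go back to Guckenheimer \cite{Gu} and Sullivan \cite{Su}, see also \cite{dMvS}. Maps with equal orders but different coefficients on the two sides were treated by Mestel and Osbaldestin \cite{MO}. For unequal orders, a breakdown of the usual universality was observed numerically by Jensen and Ma \cite{JM}. The theorems discussed here are due to Kozlovski and van Strien, and we know of no proof of them other than the original one. Absence of wandering intervals has since been established for general asymmetric unimodal maps by Olivares-Vinales and Shen \cite{OS}, whose paper does not address the scaling laws.

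Working with inverse branches, and looking for concavity conditions or bounds on $\psi''/\psi'$ which survive the doubling operator, is an idea from the existence proofs for the Feigenbaum fixed point by Campanino and Epstein \cite{CE} and Epstein \cite{Ep}. The quantity $\psi''/\psi'$ is also central in the work of Martens \cite{Ma}. Our Lemmas~\ref{lem:start} and~\ref{lem:step} are in this spirit, though we have not seen them elsewhere. Lemma~\ref{lem:repel} is the classical minimum principle argument of Singer \cite{Si}. Once the even first entry maps are known to be almost affine, our computation in Section~\ref{sec:scaling} is a shortened form of the one in \cite[\S9]{KvS}. Lemma~\ref{lem:right} is also found in \cite{KvS}, as is the idea behind Lemma~\ref{lem:left} of comparing the left end of the range at consecutive levels.

\subsubsection*{Open questions.}

\paragraph{Left order greater than one.} The inequality displayed above holds whatever the orders at the turning point. But if the left order exceeds $1$ then its lower bound is of the order $-1/|a_k|$, which is too weak on an interval of length about $b_k$. Can it still be used to prove the super-exponential scaling which is expected in \cite{KvS}?

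\paragraph{Other combinatorics.} Our induction uses that an endpoint of each renormalization interval is an orientation reversing fixed point of the previous return map. We do not know what should replace it for other periods.

\section{The setting of this paper}\label{sec:setting}

We work in the class $\mathcal A(2^\infty)$ of \cite{KvS}. Thus $f$ is a continuous map of $[a_0,b_0]$ into itself, with $a_0<0<b_0$ and $f(a_0)=f(b_0)=a_0$, and the following hold.
\begin{enumerate}
\item Away from $0$ the map is $C^3$ and its Schwarzian derivative satisfies $Sf\le0$. Also $Df>0$ on $[a_0,0)$ and $Df<0$ on $(0,b_0]$.
\item There are $K_-,K_+>0$ and $\beta>1$ with $f(0)-f(x)\sim K_-|x|$ as $x\uparrow0$ and $f(0)-f(x)\sim K_+x^\beta$ as $x\downarrow0$.
\item There are nested intervals $I_k=[a_k,b_k]$, with $a_k<0<b_k$ and $f(a_k)=f(b_k)$, such that $g_k:=f^{2^k}|I_k$ is a unimodal map of $I_k$ into itself which preserves the boundary. The decreasing branch of $g_k$ has a fixed point $p_k$. For even $k$ this is the right branch and $p_k=b_{k+1}$. For odd $k$ it is the left branch and $p_k=a_{k+1}$.
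\end{enumerate}
As in \cite[\S3]{KvS}, we take the left branch to be smooth up to the turning point:
\begin{enumerate}
\item[(E)] $f|[a_0,0]$ extends to a $C^3$ map $f_1\colon[a_0,\epsilon_0]\to\R$ with $\epsilon_0>0$, $Df_1>0$ and $Sf_1\le0$.
\end{enumerate}
This is needed to define semi-extensions. The scaling laws hold without it, see \S\ref{subsec:rough}. The right branch is denoted by $f_2=f|[0,b_0]$.

Write $c_n=f^n(0)$ and $v_k=c_{2^k}=g_k(0)$. Since $g_k$ is decreasing between $0$ and $p_k$, the point $p_k$ lies strictly between $0$ and $v_k$. So the $v_k$ alternate in sign, and
\begin{equation}\label{eq:images}
\begin{array}{lll}
g_k(I_k)=[a_k,v_k],& g_k(I_{k+1})=[b_{k+1},v_k] &\mbox{ for $k$ even},\\
g_k(I_k)=[v_k,b_k],& g_k(I_{k+1})=[v_k,a_{k+1}] &\mbox{ for $k$ odd}.
\end{array}
\end{equation}
In both cases $g_k(I_k)\supset I_{k+1}$.

\paragraph{First entry maps.} Let $h_k\colon g_k(I_k)\to I_k$ be the inverse of the decreasing branch of $g_k$. It fixes $p_k$, and $h_k(I_{k+1})$ lies strictly on the same side of $0$ as $p_k$. Define maps $\psi_k$ on $I_k$ by
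\begin{equation}\label{eq:psi}
\psi_0=\mathrm{id},\qquad \psi_{k+1}=\psi_k\circ h_k|I_{k+1}.
\end{equation}
By (\ref{eq:images}), $h_k\circ g_k^2=g_k$ on $I_{k+1}$. So by induction
\begin{equation}\label{eq:factor}
\psi_k\circ g_k=f\ \mbox{ on } I_k,\qquad\mbox{and hence}\qquad h_k=f_i^{-1}\circ\psi_k,
\end{equation}
where $i=2$ for even $k$ and $i=1$ for odd $k$. It follows that $\psi_k$ is a composition of $2^k-1$ inverse branches of $f$, and a $C^3$ diffeomorphism onto an interval $J_k\supset f(I_k)$. It is increasing for even $k$ and decreasing for odd $k$, and $J_{k+1}\subset J_k$. Its inverse
$$E_k=f^{2^k-1}\colon J_k\to I_k$$
is the \emph{first entry map}, and $g_k=E_k\circ f$.

\paragraph{Some notation.} We write $u\sim v$ if $u/v\to1$, and $u\approx v$ if $u/v$ stays between two positive constants. The letter $C$ stands for positive constants which depend only on $f$. For example, property 2 gives
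\begin{equation}\label{eq:sizes}
|f(I_k)|\approx|a_k|\approx b_k^\beta,\qquad |I_k|\le Cb_k .
\end{equation}
The distortion of a diffeomorphism $g$ on an interval $T$ is
$$\Dist(g,T)=\sup_{x,y\in T}\log\frac{Dg(x)}{Dg(y)}.$$
Finally, $\lambda\in(0,1)$ is the solution of $\lambda+\lambda^\beta=1$, and
$$K_0=K_+/K_-,\qquad \kappa=\beta^{\frac{-2}{\beta-1}}K_0^{\frac1{\beta-1}}.$$

\section{Statement of results}

Throughout, $f\in\mathcal A(2^\infty)$.

\paragraph{Distortion bounds.} Everything will be derived from the following theorem.

\begin{thm}\label{thm:dist}
We have $b_k\to0$, and $\Dist(E_k,J_k)\le C$ for all $k$. Along the even integers,
$$b_k/b_{k-1}\to0\qquad\mbox{and}\qquad \Dist(E_k,f(I_k))\le C\,b_k/b_{k-1}.$$
\end{thm}

\paragraph{Big bounds for semi-extensions.} Express $E_k$ as a composition of the maps $f_1$ and $f_2$, according to the sides of $0$ which the iterates of $J_k$ visit. The same composition, on the largest interval where it is defined, is the \emph{maximal semi-extension} $F_k$ of $E_k$. Let $[A_k,B_k]$ be its range. Let $\tau_k$ be the largest number for which both components of $[A_k,B_k]\setminus I_k$ have length at least $\tau_k|I_k|$.

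\begin{thm}\label{thm:bounds}
As $k\to\infty$,
\begin{itemize}
\item $b_{2k-1}/B_{2k-1}\to\lambda$ and $\tau_{2k-1}\to\lambda^{-1}-1$;
\item $\tau_{2k}\sim(\kappa b_{2k})^{-1/2}\sim\exp(2^{k-1}\Theta)$, with $\Theta>0$ as in Theorem~\ref{thm:scalings}.
\end{itemize}
\end{thm}

\begin{remark}\label{rem:tau}
In \cite[Theorem 3]{KvS} the limit of $\tau_{2k-1}$ is given as $\lambda$. What is computed in the proof there is the limit of $b_{2k-1}/B_{2k-1}$. With the definition of $\tau_k$ used both there and here, this corresponds to $\lambda^{-1}-1=\lambda^{\beta-1}$.
\end{remark}

\paragraph{Scaling laws.} Since $a_k\sim-K_0b_k^\beta$, it is enough to describe the points $b_k$. Put
$$\omega(t)=\sup_{0<x\le t}\left|\frac{f(0)-f(x)}{K_+x^\beta}-1\right| .$$

\begin{thm}\label{thm:scalings}
As $k\to\infty$ the following hold.
\begin{enumerate}
\item For even $k$, \ $b_{k+1}\sim\lambda b_k$ and $c_{2^k}\sim b_k$.
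\item For odd $k$,
$$b_{k+1}\sim\beta^{\frac{-2}{\beta-1}}K_0^{\frac1{\beta-1}}\lambda^{-2}\,b_k^2,\qquad
c_{2^k}\sim-\beta^{-\frac{\beta+1}{\beta-1}}K_0^{\frac{\beta}{\beta-1}}\lambda^{-\beta-1}\,b_k^{\beta+1}.$$
\item There is $\Theta>0$ such that
$$1/b_{2k}\sim\beta^{\frac{-2}{\beta-1}}K_0^{\frac1{\beta-1}}\exp(2^k\Theta).$$
In particular $\log(1/b_{2k})\sim\log(1/|I_{2k}|)\sim2^k\Theta$.
\item For even $k$,
$$\frac{c_{2^k}}{b_k}=1+O(b_k^{\beta-1}),\qquad \frac{b_{k+1}}{b_k}=\lambda+O\big(b_k^{1/2}+b_k^{\beta-1}+\omega(b_k)\big).$$
So both ratios converge super-exponentially fast if $\omega(t)=O(t^\eta)$ for some $\eta>0$.
\end{enumerate}
\end{thm}

The super-exponential convergence of $b_{k+1}/b_k$ is stated in \cite{KvS} with no condition on $\omega$. Some condition is necessary, as Remark~\ref{rem:rate} shows.

\section{Some background material}

For a $C^3$ diffeomorphism $g$ of an interval, the \emph{nonlinearity} and the Schwarzian derivative are
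$$Ng=D\log|Dg|,\qquad Sg=D(Ng)-\tfrac12(Ng)^2 .$$
Thus $\Dist(g,T)\le\int_T|Ng|$. The chain rules are
$$N(g\circ h)=(Ng\circ h)\,Dh+Nh,\qquad S(g\circ h)=(Sg\circ h)\,(Dh)^2+Sh,$$
and M\"obius maps have $S=0$. In particular $Sg_k\le0$ and $S\psi_k\ge0$.

\begin{lemma}\label{lem:S}
Let $g$ and $h$ be $C^3$ diffeomorphisms on the same interval with $Sg\le0\le Sh$. Then
\begin{enumerate}[label=(\alph*)]
\item $|Dg|^{-1/2}$ is convex and $|Dh|^{-1/2}$ is concave;
\item $Nh$ is non-decreasing;
\item $(Ng-Nh)\,|Dg\,Dh|^{-1/2}$ is non-increasing.
\end{enumerate}
\end{lemma}
\begin{proof}
The second derivative of $|Dg|^{-1/2}$ is $-\frac12Sg\,|Dg|^{-1/2}$, and likewise for $h$. The derivatives of the functions in (b) and (c) are $Sh+\frac12(Nh)^2$ and $(Sg-Sh)|Dg\,Dh|^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:local}
We have $Df(x)\to K_-$ as $x\uparrow0$, and $Df(x)\sim-\beta K_+x^{\beta-1}$ as $x\downarrow0$. Moreover $Nf(x)\le C/x$ for $x>0$.
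\end{lemma}
\begin{proof}
The function $w=|Df|^{-1/2}$ is convex on each side of $0$, so $Df$ is monotone on each side near $0$. Hence $Df(x)$ lies between the mean slopes of $f$ from $(1-\delta)x$ to $x$ and from $x$ to $(1+\delta)x$. Letting $x\to0$ and then $\delta\to0$ gives the first two claims. For $x>0$, convexity and $w(x/2)\le Cw(x)$ give
\[Nf(x)=-\frac{2\,Dw(x)}{w(x)}\le\frac4x\cdot\frac{w(x/2)-w(x)}{w(x)}\le\frac Cx.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:repel}
$Dg_k(p_k)<-1$ for every $k\ge0$.
\end{lemma}
\begin{proof}
Let $R$ be the decreasing branch of $g_k$ and let $z=h_k(0)$. Since $R(v_k)=v_{k+1}$ and $v_k$ have opposite signs, the points $v_{k+1},0,p_k,z,v_k$ are distinct and lie on the line in this order or its reverse. The map $R^2$ is an increasing diffeomorphism between $0$ and $z$, and it sends $0,p_k,z$ to $v_{k+1},p_k,v_k$. So on each side of $p_k$ there is a point where $D(R^2)>1$. By Lemma~\ref{lem:S}(a), $D(R^2)(p_k)>1$.
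\end{proof}

\section{Distortion bounds}\label{sec:dist}

\subsection{A change of coordinate, and the idea of the proof}

The interval $J_1=h_0(I_1)$ has left endpoint $b_1$, and it contains $f(I_1)$ and every $J_k$ with $k\ge1$. Take $P<b_1$, to be fixed in Lemma~\ref{lem:start}, and use on $J_1$ the coordinate
$$H(z)=\frac1{P-z},\qquad\mbox{for which}\quad NH(z)=\frac2{P-z}.$$
For $k\ge1$ put
$$\Phi=H\circ f|I_1,\qquad\Psi_k=H\circ\psi_k,\qquad n_k=N\Psi_k,\qquad\Delta_k=N\Phi-n_k .$$
Then $S\Phi\le0\le S\Psi_k$. We will prove by induction that
\begin{equation}\tag{$*_k$}
\Delta_k\le0\ \mbox{ on }[a_k,0)\qquad\mbox{and}\qquad\Delta_k\ge0\ \mbox{ on }(0,b_k].
\end{equation}
By Lemma~\ref{lem:S}(c), \emph{it is enough to check $(*_k)$ at the two endpoints $a_k$ and $b_k$.}

To see what $(*_k)$ means, note that $G_k=\Phi\circ\Psi_k^{-1}$ is the return map $f^{2^k}|J_k$ written in the coordinate $H$, and that $\Delta_k=(NG_k\circ\Psi_k)D\Psi_k$. So $(*_k)$ says that $G_k$ is concave. Moving the pole $P$ close to the repelling fixed point $b_1$ will make $G_1$ concave, and the remaining $G_k$ will inherit this.

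\subsection{The first return map is concave}

\begin{lemma}\label{lem:start}
If $P$ is close enough to $b_1$ then $(*_1)$ holds.
\end{lemma}
\begin{proof}
By the chain rule,
$$\Delta_1=(NH\circ f)\,Df-(NH\circ\psi_1)\,D\psi_1+Nf-N\psi_1 .$$
We have $f(a_1)=f(b_1)=\psi_1(b_1)=b_1<\psi_1(a_1)$. Also $D\psi_1(b_1)=1/\mu$, where $\mu=Df(b_1)<-1$ by Lemma~\ref{lem:repel}. So as $P\uparrow b_1$,
\begin{align*}
\Delta_1(a_1)&=\frac2{P-b_1}\,Df(a_1)+O(1)\to-\infty,\\
\Delta_1(b_1)&=\frac2{P-b_1}\Big(\mu-\frac1\mu\Big)+O(1)\to+\infty.\qedhere
\end{align*}
\end{proof}

From now on such a $P$ is fixed.

\subsection{Concavity passes to the next level}

\begin{lemma}\label{lem:step}
Property $(*_k)$ holds for all $k\ge1$. On $I_{k+1}$ we have $n_{k+1}\ge n_k$ if $k$ is even, and $n_{k+1}\le n_k$ if $k$ is odd.
\end{lemma}
\begin{proof}
By (\ref{eq:psi}) and (\ref{eq:factor}), $\Psi_{k+1}=\Psi_k\circ h_k$ and $\Psi_k=\Phi\circ h_k$ on $I_{k+1}$. Apply $N$ to both identities and subtract. The terms $Nh_k$ cancel, and as $Dh_k<0$ we obtain
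\begin{equation}\label{eq:rec}
n_{k+1}-n_k=|Dh_k|\cdot(\Delta_k\circ h_k)\qquad\mbox{on }I_{k+1}.
\end{equation}
Assume $(*_k)$; below, signs are understood in the weak sense. Since $h_k(I_{k+1})$ lies on the same side of $0$ as $p_k$, the right hand side of (\ref{eq:rec}) has the sign of $p_k$. This gives the comparison of $n_{k+1}$ with $n_k$.

The endpoints of $I_{k+1}$ are $p_k$ and a point $q_k$ of the opposite sign. By (\ref{eq:rec}),
\begin{align*}
\Delta_{k+1}(q_k)&=\Delta_k(q_k)-|Dh_k(q_k)|\,\Delta_k(h_k(q_k)),\\
\Delta_{k+1}(p_k)&=\big(1-|Dh_k(p_k)|\big)\,\Delta_k(p_k).
\end{align*}
In the first line both terms contribute the sign of $q_k$. The second line has the sign of $p_k$, because $|Dh_k(p_k)|<1$ by Lemma~\ref{lem:repel}. So $(*_{k+1})$ holds at both endpoints, and therefore everywhere.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:dist}}\label{subsec:proofdist}

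Since $n_k$ is non-decreasing by Lemma~\ref{lem:S}(b), property $(*_k)$ gives
$$N\Phi(a_k)\le n_k\le N\Phi(b_k)\qquad\mbox{on }I_k .$$
By (E) the left hand side is bounded, and by Lemma~\ref{lem:local} the right hand side is at most $C/b_k$. For even $k$ we also have $n_k\le n_{k-1}$. So on $I_k$,
\begin{equation}\label{eq:nk}
-C\le n_k\le C/b_k\ \mbox{ for all $k\ge1$},\qquad n_k\le C/b_{k-1}\ \mbox{ for even $k\ge2$}.
\end{equation}
Integrating over $I_k$ shows that $\Dist(\Psi_k,I_k)$ is at most $C$, and at most $Cb_k/b_{k-1}$ for even $k$. Now $E_k=\Psi_k^{-1}\circ H$, and $\Dist(H,T)\le C|T|$ for $T\subset J_1$. Together with (\ref{eq:sizes}) this gives both distortion bounds.

Next let $k$ be odd. By (\ref{eq:images}), $E_k$ maps $f(I_{k+1})$ into $[a_k,a_{k+1}]$, and maps $f(I_k)$ onto an interval containing $[0,b_k]$. As its distortion is bounded,
$$\Big(\frac{b_{k+1}}{b_k}\Big)^\beta\approx\frac{|f(I_{k+1})|}{|f(I_k)|}\le C\,\frac{a_{k+1}-a_k}{b_k}.$$
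If the $b_k$ had a positive limit, the left hand side would tend to $1$ and the right hand side to $0$. Hence $b_k\to0$. The right hand side is at most $Cb_k^{\beta-1}$ by (\ref{eq:sizes}), so $b_{k+1}/b_k\to0$ along the odd integers. \qed

\subsection{When the left branch is not smooth at the turning point}\label{subsec:rough}

This subsection is not needed if (E) is assumed. We show that without (E), Theorem~\ref{thm:dist} still holds with its last bound replaced by $o(1)$. This is all that the proof of parts 1--3 of Theorem~\ref{thm:scalings} requires.

Above, (E) was used only for the lower bound in (\ref{eq:nk}). Since $Df$ is monotone just to the left of $0$ and tends to $K_->0$, the function $\rho(x)=C|x|^{-1/\beta}+|N\Phi(x)|$ is integrable on $[a_1,0)$. For odd $j$ we have $h_j(I_{j+1})\subset[a_j,a_{j+1}]$, and on this interval $-\Delta_j\le C/b_j+|N\Phi|\le\rho$ by (\ref{eq:sizes}). For even $j$ we have $n_{j+1}\ge n_j$. So integrating (\ref{eq:rec}) and summing over $m\le j<k$ gives, for the negative parts,
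$$\int_{I_k}n_k^-\le\int_{I_k}n_m^-+\int_{a_m}^0\rho\qquad(1\le m\le k).$$
With $m=1$ this bounds the distortion, and the last paragraph of \S\ref{subsec:proofdist} applies unchanged. Letting $k\to\infty$ and then $m\to\infty$ now gives $\int_{I_k}n_k^-\to0$. With the upper bound in (\ref{eq:nk}), this shows that $\Dist(E_k,f(I_k))\to0$ along the even integers.

\section{Scaling laws}\label{sec:scaling}

In this section we prove Theorem~\ref{thm:scalings}. Throughout, $k$ is even and tends to infinity, so that $\epsilon_k:=\Dist(E_k,f(I_k))\to0$ and $b_{k+2}=o(b_k)$.

\paragraph{The shape of $g_k$.} The map $E_k$ sends $[f(b_k),f(0)]$ onto $[a_k,v_k]$. So for $x\in I_k\setminus\{0\}$,
\begin{align}
v_k-g_k(x)&=(1+O(\epsilon_k))\,(v_k-a_k)\,\frac{f(0)-f(x)}{f(0)-f(b_k)},\label{eq:value}\\
Dg_k(x)&=(1+O(\epsilon_k))\,(v_k-a_k)\,\frac{Df(x)}{f(0)-f(b_k)}.\label{eq:deriv}
\end{align}
Take $x=v_k$ in (\ref{eq:value}). As $g_k(v_k)<0$, we get $v_k\le(1+o(1))(v_k-a_k)(v_k/b_k)^\beta$, and so $b_k^\beta\le(1+o(1))(v_k-a_k)^\beta$. Since $v_k\le b_k$ and $a_k=o(b_k)$, this proves that $v_k\sim b_k$.

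Put $s_k=b_k^{1-\beta}/K_0$. By Lemma~\ref{lem:local} the two formulas become, uniformly in $x$,
\begin{align}
g_k(x)/b_k&=1-(x/b_k)^\beta+o(1)&&\mbox{on }[0,b_k],\label{eq:shape}\\
Dg_k(x)&\sim-\beta\,(x/b_k)^{\beta-1}&&\mbox{on }(0,b_k],\label{eq:right}\\
Dg_k(x)&\sim s_k&&\mbox{on }[a_k,0).\label{eq:left}
\end{align}

\paragraph{From $b_k$ to $b_{k+1}$.} The point $b_{k+1}$ is fixed by $g_k$. So by (\ref{eq:shape}) the ratio $\lambda_k=b_{k+1}/b_k$ satisfies $\lambda_k+\lambda_k^\beta\to1$, that is, $\lambda_k\to\lambda$. This proves part 1.

\paragraph{From $b_k$ to $b_{k+2}$.} Let $x\in[v_{k+1},0)$ and $y=g_k(x)>0$. Then $g_k(y)=g_{k+1}(x)$ lies in $[v_{k+1},v_{k+2}]\subset[a_k,b_{k+2}]$, so it is $o(b_k)$. By (\ref{eq:shape}) this forces $y\sim b_k$. Hence (\ref{eq:right}) and (\ref{eq:left}) give
\begin{equation}\label{eq:slope}
Dg_{k+1}\sim-\beta s_k\qquad\mbox{uniformly on }[v_{k+1},0).
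\end{equation}
This interval contains the fixed point $a_{k+2}$ of $g_{k+1}$. So, using (\ref{eq:left}) at level $k+2$,
$$s_{k+2}\sim Dg_{k+2}(a_{k+2})=\big(Dg_{k+1}(a_{k+2})\big)^2\sim\beta^2s_k^2 .$$
By the definitions of $s_k$ and $\kappa$, this says that
\begin{equation}\label{eq:square}
b_{k+2}\sim\kappa\,b_k^2 .
\end{equation}
Integrating (\ref{eq:slope}) gives $v_{k+2}-v_{k+1}\sim\beta s_k|v_{k+1}|$. As $s_k\to\infty$ and $v_{k+2}\sim b_{k+2}$,
$$v_{k+1}\sim-\frac{b_{k+2}}{\beta s_k}\sim-\frac{\kappa K_0}{\beta}\,b_k^{\beta+1}.$$
Substituting $b_k\sim b_{k+1}/\lambda$ in the last two formulas proves part 2.

\paragraph{The invariant $\Theta$.} Let $\ell_j=-\log(\kappa b_{2j})$. By (\ref{eq:square}), $\ell_{j+1}=2\ell_j+\delta_j$ with $\delta_j\to0$. So $2^{-j}\ell_j$ has a limit $\Theta$, and
$$2^j\Theta-\ell_j=\sum_{i\ge j}2^{j-i-1}\delta_i\to0 .$$
Since $\ell_j\to\infty$, we must have $\Theta>0$. This proves part 3.

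\paragraph{The speed of convergence.} The map $g_k$ sends $[v_k,b_k]$ into $[a_k,0]$, with derivative tending to $-\beta$. Hence $b_k-v_k=O(b_k^\beta)$. By Theorem~\ref{thm:dist} and part 2, $\epsilon_k=O(b_k^{1/2})$. So (\ref{eq:value}) at $x=b_{k+1}$ gives
\begin{equation}\label{eq:rate}
1-\lambda_k=\frac{f(0)-f(\lambda_kb_k)}{f(0)-f(b_k)}+O\big(b_k^{1/2}+b_k^{\beta-1}\big).
\end{equation}
The fraction equals $\lambda_k^\beta+O(\omega(b_k))$, and $t\mapsto t+t^\beta$ has derivative at least $1$. Part 4 follows. \qed

\begin{remark}\label{rem:rate}
Suppose that $f(0)-f(x)=K_+x^\beta\big(1+\delta/\log(e/x)\big)$ on $(0,1]$. For small $\delta>0$ this branch has negative Schwarzian derivative, and \cite[\S6]{KvS} provides $2^\infty$ maps of this form. The fraction in (\ref{eq:rate}) is then smaller than $\lambda_k^\beta$ by an amount comparable to $(\log b_k)^{-2}$. So $\lambda_k-\lambda\approx2^{-k}$, and the convergence is only exponential.
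\end{remark}

\section{Big bounds}\label{sec:big}

It remains to locate the range $U_k=[A_k,B_k]$ of the semi-extension. We now write $\psi_k$ for $F_k^{-1}$, which is defined on all of $U_k$. In the interior of $U_k$ it is a $C^3$ diffeomorphism with $S\psi_k\ge0$. Extend $h_k=f_i^{-1}\circ\psi_k$ accordingly, with $i$ as in (\ref{eq:factor}). It is still decreasing and $\psi_{k+1}=\psi_k\circ h_k$, so
\begin{equation}\label{eq:U}
U_{k+1}=\{x\in U_k:\ h_k(x)\mbox{ is defined and lies in }U_k\}.
\end{equation}

\begin{lemma}[The right endpoint]\label{lem:right}
For even $k\ge2$ we have $B_{k+1}=B_{k+2}=v_k$.
\end{lemma}
\begin{proof}
The map $\psi_k$ is increasing, and $\psi_k(v_k)=f(0)$ is the largest value of $f_2$. So $h_k$ is undefined to the right of $v_k$, while it maps $[a_k,v_k]$ onto $[0,b_k]\subset U_k$. Hence $B_{k+1}=v_k$ and $U_{k+1}\supset[a_k,v_k]$.

The decreasing map $\psi_{k+1}$ satisfies $\psi_{k+1}(v_{k+1})=f(0)$ and $\psi_{k+1}(v_k)=\psi_k(0)>f(a_k)$. So it sends $[0,v_k]$ into $f_1([a_k,0])$. Thus $h_{k+1}([0,v_k])\subset[a_k,0]\subset U_{k+1}$, and $B_{k+2}=v_k$ by (\ref{eq:U}).
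\end{proof}

\begin{lemma}[The left endpoint]\label{lem:left}
For large even $k$ we have $|A_{k+1}|\ge|A_{k+2}|\ge2b_k$.
\end{lemma}
\begin{proof}
The first inequality holds because $U_{k+2}\subset U_{k+1}$. Let $M=4/\lambda$. We claim that for all large $k$, even or odd,
\begin{equation}\label{eq:A}
|A_{k+1}|\ge r_k:=\min(|A_k|/2,\,Mb_k).
\end{equation}
Since $|g_k(I_k)|\sim b_k$, Theorem~\ref{thm:dist} gives $|D\psi_k(0)|\le Cb_k^{\beta-1}$. The function $|D\psi_k|^{-1/2}$ is positive and concave on $(A_k,B_k)$, so $|D\psi_k|\le4|D\psi_k(0)|$ on $[A_k/2,0]$. As $\psi_k(0)\in f(I_k)$, it follows that
$$|\psi_k(x)-f(0)|\le Cb_k^\beta\qquad\mbox{for }x\in[-r_k,0].$$
If $k$ is even then also $\psi_k(x)\le\psi_k(0)<f(0)$. So $h_k(x)$ is defined, and $h_k(x)\le Cb_k<v_{k-2}=B_k$. If $k$ is odd then $h_k(x)$ is defined by (E), and $h_k(x)\le Cb_k^\beta<b_k$. In both cases $h_k(x)\ge h_k(0)\ge a_k$. Hence $h_k(x)\in U_k$, which proves (\ref{eq:A}).

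For large even $k$, applying (\ref{eq:A}) twice and using $b_{k+1}\sim\lambda b_k$ and $b_k=o(b_{k-2})$ gives
$$\frac{|A_{k+2}|}{b_k}\ge\min\Big(\frac{|A_k|}{4b_k},\,2\Big)\ge\min\Big(2\,\frac{|A_k|}{b_{k-2}},\,2\Big).$$
So the positive number $|A_k|/b_{k-2}$ at least doubles at each step until it reaches $2$, and it never falls below $2$ afterwards.
\end{proof}

\paragraph{The proof of Theorem~\ref{thm:bounds}.} Let $k$ be large and even, and let $j$ be $k+1$ or $k+2$. By Lemma~\ref{lem:left} the left component of $U_j\setminus I_j$ is longer than $b_k$. By Lemma~\ref{lem:right} the right component has length $v_k-b_j<b_k$. Therefore $\tau_j=(v_k-b_j)/|I_j|$. Theorem~\ref{thm:scalings} and (\ref{eq:square}) now give
$$\frac{b_{k+1}}{B_{k+1}}\to\lambda,\qquad\tau_{k+1}\to\frac{1-\lambda}{\lambda},\qquad\tau_{k+2}\sim\frac{b_k}{b_{k+2}}\sim(\kappa b_{k+2})^{-1/2}.$$
Finally, $\kappa b_{2m}\sim\exp(-2^m\Theta)$ by part 3 of Theorem~\ref{thm:scalings}. \qed

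\begin{thebibliography}{dMvS}

\bibitem[CE]{CE} M. Campanino and H. Epstein, \emph{On the existence of Feigenbaum's fixed point}, Comm. Math. Phys. 79 (1981), 261--302.

\bibitem[Ep]{Ep} H. Epstein, \emph{New proofs of the existence of the Feigenbaum functions}, Comm. Math. Phys. 106 (1986), 395--426.

\bibitem[Gu]{Gu} J. Guckenheimer, \emph{Limit sets of S-unimodal maps with zero entropy}, Comm. Math. Phys. 110 (1987), 655--659.

\bibitem[JM]{JM} R. V. Jensen and L. K. H. Ma, \emph{Nonuniversal behavior of asymmetric unimodal maps}, Phys. Rev. A 31 (1985), 3993--3995.

\bibitem[KvS]{KvS} O. Kozlovski and S. van Strien, \emph{Asymmetric unimodal maps with non-universal period-doubling scaling laws}, Comm. Math. Phys. 379 (2020), 103--143. Theorem and section numbers refer to arXiv:1907.05812.

\bibitem[Ma]{Ma} M. Martens, \emph{The periodic points of renormalization}, Ann. of Math. 147 (1998), 543--584.

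\bibitem[dMvS]{dMvS} W. de Melo and S. van Strien, \emph{One-dimensional dynamics}, Springer, 1993.

\bibitem[MO]{MO} B. D. Mestel and A. H. Osbaldestin, \emph{Feigenbaum theory for unimodal maps with asymmetric critical point: rigorous results}, Comm. Math. Phys. 197 (1998), 211--228.

\bibitem[OS]{OS} J. Olivares-Vinales and W. Shen, \emph{Non-existence of wandering intervals for asymmetric unimodal maps}, arXiv:2502.03666 (2025).

\bibitem[Si]{Si} D. Singer, \emph{Stable orbits and bifurcation of maps of the interval}, SIAM J. Appl. Math. 35 (1978), 260--267.

\bibitem[Su]{Su} D. Sullivan, \emph{Bounds, quadratic differentials, and renormalization conjectures}, AMS Centennial Publications, Vol. II, Amer. Math. Soc., 1992, 417--466.

\end{thebibliography}

\end{document}
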